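\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\vi}{\varphi}
\newcommand{\eps}{\varepsilon}

\title[Sobolev space and spherical averages]{An elementary proof of the Marcinkiewicz integral type characterization of the Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Haj{\l}asz and Liu \cite{HL} that characterizes $W^{1,p}$, $1<p<\infty$, by a square function of spherical averages. The same argument covers Muckenhoupt weights and the ball averages of Alabern, Mateu and Verdera \cite{AMV}. The only result from harmonic analysis that we quote is the maximal theorem.
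\end{abstract}

\maketitle

\section{Introduction}

Marcinkiewicz \cite{marcinkiewicz} proposed to measure the smoothness of a function of one variable by the integral
$$
\Big(\int_0^\infty |f(x+t)+f(x-t)-2f(x)|^2\,\frac{dt}{t^3}\Big)^{1/2}.
$$
For $1<p<\infty$ its $L^p$ norm is comparable to that of $f'$. This is due to Zygmund \cite{zygmund} in the periodic setting and to Waterman \cite{waterman} on the line. In $\R^n$ the second difference can be replaced by the deviation of $f(x)$ from an average over a sphere or a ball. For $f\in L^1_{\rm loc}(\R^n)$ this leads to
$$
Tf(x)=\Big(\int_0^\infty |f(x)-f_{S(x,t)}|^2\frac{dt}{t^3}\Big)^{1/2},
\qquad
Sf(x)=\Big(\int_0^\infty |f(x)-f_{B(x,t)}|^2\frac{dt}{t^3}\Big)^{1/2},
$$
where $f_E=\fint_E f$ is the mean value of $f$ on $E$. For each $x$ the spherical mean exists for almost every $t$, by Fubini's theorem. The next result was proved for $S$ by Alabern, Mateu and Verdera \cite{AMV} and for $T$ by Haj{\l}asz and Liu \cite{HL}.

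\begin{theorem}\label{T1}
Let $1<p<\infty$ and $f\in L^p(\R^n)$. Each of the conditions $Tf\in L^p(\R^n)$, $Sf\in L^p(\R^n)$ is equivalent to $f\in W^{1,p}(\R^n)$. In that case $\|Tf\|_p\approx\|Sf\|_p\approx\|\nabla f\|_p$, with constants depending only on $n$ and $p$.
\end{theorem}

Haj{\l}asz and Liu also obtained a weighted version. Let $q=p/(p-1)$. A weight $w>0$ belongs to $A_p$ if
$$
[w]_{A_p}=\sup_Q\Big(\fint_Q w\Big)\Big(\fint_Q w^{1-q}\Big)^{p-1}<\infty,
$$
the supremum being over cubes with sides parallel to the axes. Then $L^p_w\subset L^1_{\rm loc}$ by H\"older's inequality, and $W^{1,p}_w$ is the space of $f\in L^p_w$ with weak gradient in $L^p_w$. For $A_p$ weights this agrees with the definition by completion of smooth functions \cite{kilpelainen}.

\begin{theorem}\label{T2}
Let $1<p<\infty$, $w\in A_p$ and $f\in L^p_w(\R^n)$. Each of the conditions $Tf\in L^p_w(\R^n)$, $Sf\in L^p_w(\R^n)$ is equivalent to $f\in W^{1,p}_w(\R^n)$. In that case
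$$
\|Tf\|_{L^p_w}\approx\|Sf\|_{L^p_w}\approx\|\nabla f\|_{L^p_w},
$$
with constants depending only on $n$, $p$ and $[w]_{A_p}$.
\end{theorem}

The proofs known to us rest on the $L^p$ theory of singular integrals or of Littlewood--Paley functions. In \cite{AMV} the H\"ormander condition is verified for a vector valued kernel. In \cite{HL} the upper bounds are deduced from two theorems of Benedek, Calder\'on and Panzone \cite{BCP} and, with weights, from a theorem of Sato \cite{sato1}. The lower bounds there use an $L^2$ isometry, duality, the Riesz transforms and $(-\Delta)^{1/2}$, and a separate compactness argument shows that $f$ is weakly differentiable. Sato's extensions to other orders of smoothness \cite{sato2,sato3,sato4} also rely on weighted Littlewood--Paley theory.

Our aim is to prove both theorems, by a single argument, from the maximal theorem alone. We need no Fourier transform, singular integrals, Calder\'on--Zygmund decomposition, interpolation or extrapolation. Let $\M h(x)=\sup_{Q\ni x}\fint_Q|h|$ and $\M^2h=\M(\M h)$. The one result we quote is due to Hardy and Littlewood for $w=1$ and to Muckenhoupt \cite{muckenhoupt} in general.

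\begin{theorem}\label{T3}
If $1<p<\infty$ and $w\in A_p$, then $\|\M h\|_{L^p_w}\le C\|h\|_{L^p_w}$, where $C$ depends only on $n$, $p$ and $[w]_{A_p}$.
\end{theorem}

Both directions of Theorem~\ref{T2} will be reduced to an upper bound for one square function with a bounded kernel,
$$
Gh(x)=\Big(\int_0^\infty\Big|\fint_{B(0,1)}h(x+tz)\,z\,dz\Big|^2\frac{dt}{t}\Big)^{1/2}.
$$
The reduction uses the mollifier
$$
\vi(x)=\frac{n+2}{2\omega_n}(1-|x|^2)_+,\qquad \vi_t(x)=t^{-n}\vi(x/t),
$$
where $\omega_n=|B(0,1)|$, so that $\int\vi=1$. It is chosen because its derivative in $x$ reproduces the kernel of $G$:
\begin{equation}\label{e1}
t\nabla(\vi_t*h)(x)=(n+2)\fint_{B(0,1)}h(x+tz)\,z\,dz.
\end{equation}
Its derivative in $t$ is controlled by $S$, as the following lemma shows.

\begin{lemma}\label{T4}
If $f\in L^1_{\rm loc}(\R^n)$, then almost everywhere
\begin{equation}\label{e2}
\Big(\int_0^\infty|\partial_t(\vi_t*f)|^2\frac{dt}{t}\Big)^{1/2}\le 2(n+2)\,Sf
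\qquad\mbox{and}\qquad
Sf\le\frac{n}{n+1}\,Tf.
\end{equation}
If $f\in W^{1,1}_{\rm loc}(\R^n)$, then almost everywhere
\begin{equation}\label{e3}
Tf\le\frac{n+1}{n}\sum_{i=1}^nG(\partial_if).
\end{equation}
\end{lemma}

All exponents and all weights are then handled by one inequality in which neither appears.

\begin{proposition}\label{T5}
There is $C=C(n)$ such that for all $h,u\in L^1_{\rm loc}(\R^n)$ with $u\ge0$,
$$
\int_{\R^n}Gh\cdot u\,dx\le C\int_{\R^n}\M^2h\cdot\M u\,dx.
$$
\end{proposition}

Several ingredients have earlier sources. The martingale estimate \eqref{e9} is a dyadic variant of the weighted Davis inequality of Wollgast and Zorin-Kranich \cite[Theorem~1.1]{WZ}, which builds on work of Davis \cite{davis}, Garsia \cite{garsia}, Burkholder \cite{burkholder} and Os\c{e}kowski (see \cite{osekowski}). They also deduce weighted $L^p$ bounds for martingales from it by duality. We prove the variant we need, which takes only a few lines. Passing from a continuous square function to finitely many dyadic grids is an idea from Chang, Wilson and Wolff \cite{CWW} and Wilson \cite{wilson}. Viewing the kernel as a function with values in $L^2(dt/t)$ goes back to \cite{BCP}. The first inequality in \eqref{e2} has a classical analogue for the Poisson kernel \cite[Chapter~V]{stein}, and our duality step is a form of Calder\'on's reproducing formula. The boundedness of $G$ on $L^p_w$ is itself known \cite{sato1}. Our contribution is the direct route to it through Proposition~\ref{T5}, together with the reduction of both directions of Theorem~\ref{T2} to $G$.

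Functions are real valued, and $C$ stands for a constant that may differ from one occurrence to the next. Section~\ref{S2} contains the proof of Lemma~\ref{T4}, and Section~\ref{S3} that of Proposition~\ref{T5}. Theorems~\ref{T1} and~\ref{T2} follow in Section~\ref{S4}. Section~\ref{S5} is a remark on the constant in \eqref{e2} and is not used in the proofs.

\section{Proof of Lemma~\ref{T4}}\label{S2}

The norm $\|a\|_*=(\int_0^\infty|a(t)|^2\,dt/t)^{1/2}$ is invariant under dilations. Hence Minkowski's inequality gives
\begin{equation}\label{e4}
\Big\|\int_0^1s^\gamma a(s\,\cdot)\,ds\Big\|_*\le\frac{\|a\|_*}{\gamma+1},\qquad\gamma\ge0.
\end{equation}
Fix a Lebesgue point $x$ of $f$ and put
$$
b(t)=f_{B(x,t)},\qquad a(t)=\frac{b(t)-f(x)}{t},\qquad c(t)=\frac{f_{S(x,t)}-f(x)}{t}.
$$
Thus $Sf(x)=\|a\|_*$ and $Tf(x)=\|c\|_*$. In polar coordinates $t^nb(t)=n\int_0^tr^{n-1}f_{S(x,r)}\,dr$. Therefore $b$ is locally absolutely continuous on $(0,\infty)$, and
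\begin{equation}\label{e5}
a(t)=n\int_0^1s^nc(st)\,ds,\qquad c(t)=a(t)+\frac{b'(t)}{n}\quad\mbox{for a.e. $t$.}
\end{equation}
The first identity and \eqref{e4} give $Sf(x)\le\frac{n}{n+1}Tf(x)$.

Since $(1-|z|^2)_+=\int_0^12s\,\chi_{B(0,s)}(z)\,ds$, we have
$$
\vi_t*f(x)=\frac{n+2}{t^{n+2}}\int_0^tr^{n+1}b(r)\,dr.
$$
Differentiation yields
\begin{equation}\label{e6}
\partial_t(\vi_t*f)(x)=\frac{n+2}{t}\big(f_{B(x,t)}-\vi_t*f(x)\big),
\end{equation}
a formula valid at every $x$. The right hand side equals
$$
(n+2)\Big(a(t)-(n+2)\int_0^1s^{n+2}a(st)\,ds\Big),
$$
so \eqref{e4} gives the first inequality in \eqref{e2}.

Now let $f\in W^{1,1}_{\rm loc}$. Then for a.e.\ $t$,
$$
b'(t)=\fint_{B(0,1)}\nabla f(x+tz)\cdot z\,dz.
$$
This is clear for smooth $f$, and its integrated form on any interval $[t_1,t_2]\subset(0,\infty)$ passes to limits in $W^{1,1}_{\rm loc}$. Hence $\|b'\|_*\le\sum_iG(\partial_if)(x)$. We may assume that this sum is finite, so that $b'$ is integrable near $0$. As $b(0+)=f(x)$, we get $a(t)=\int_0^1b'(st)\,ds$, and thus $\|a\|_*\le\|b'\|_*$. The second identity in \eqref{e5} now gives \eqref{e3}.\hfill$\Box$

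\section{Proof of Proposition~\ref{T5}}\label{S3}

We may assume that neither $h$ nor $u$ vanishes a.e.\ and that $\int\M^2h\cdot\M u<\infty$. Then, almost everywhere, $0<\M h\le\M^2h<\infty$ and $u\le\M u<\infty$. Constants in this section depend only on $n$.

\medskip\noindent
{\bf Step 1.} Dyadic grids.

For $\alpha\in\{-\frac13,\frac13\}^n$ and $k\in\Z$, let $\D^\alpha_k$ be the partition of $\R^n$ into the cubes
$$
2^{-k}\big([0,1)^n+\ell+(-1)^k\alpha\big),\qquad\ell\in\Z^n.
$$
Because $3\alpha\in\Z^n$, each of them is a union of $2^n$ cubes of $\D^\alpha_{k+1}$. Every ball $B(x,2^{-k}/6)$ lies in a cube of $\D^\alpha_k$ for some $\alpha$. Indeed, in each coordinate the two sets of division points $2^{-k}(\Z\pm\frac13)$ are at distance $2^{-k}/3$, so an open interval of that length misses one of them.

Let $E_j$ replace a function by its mean value on each cube of $\D^\alpha_j$. Suppressing $\alpha$ in the notation, we put
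$$
h_j=E_jh,\qquad d_j=h_{j+1}-h_j,\qquad m_j=\sup_{i\le j}E_i|h|,\qquad u_j=\sup_{i\le j}E_iu.
$$
The functions $h_j,m_j,u_j$ are constant on the cubes of $\D^\alpha_j$, and $d_j$ has mean zero on each of these cubes. Since $E_{j+1}|h|\le2^nE_j|h|$, we have
\begin{equation}\label{e7}
|h_j|\le m_j\le\M h,\qquad m_j\le m_{j+1}\le2^nm_j,\qquad u_j\le u_{j+1}\le\M u.
\end{equation}
Also $m_j>0$, because $B(0,2^{-i}/3)$ lies in a single cube of $\D^\alpha_i$ and these balls exhaust $\R^n$ as $i\to-\infty$.

\medskip\noindent
{\bf Step 2.} From $G$ to martingale differences.

We claim that
\begin{equation}\label{e8}
(Gh)^2\le C\sum_\alpha\sum_{k\in\Z}\Big(\sum_{j\ge k}2^{(k-j)/2}E_k|d_j|\Big)^2.
\end{equation}
Fix $x$ and $k$, let $I_k=(2^{-k}/12,2^{-k}/6]$, and choose $\alpha$ and $Q\in\D^\alpha_k$ with $B(x,2^{-k}/6)\subset Q$. The inner average in the definition of $Gh(x)$ equals $\int K_th$, where
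$$
K_t(y)=\frac{y-x}{\omega_nt^{n+1}}\,\chi_{B(x,t)}(y).
$$
For $t\in I_k$ the kernel $K_t$ is bounded, vanishes outside $Q$ and has integral zero. Moreover $h=h_k+\sum_{j\ge k}d_j$ in $L^1(Q)$. If $y_j$ denotes the center of the cube of $\D^\alpha_j$ that contains $y$, it follows that
$$
\int K_th=\sum_{j\ge k}\int_QK_td_j=\sum_{j\ge k}\int_Q\big(K_t(y)-K_t(y_j)\big)d_j(y)\,dy.
$$
The difference $|K_t(y)-K_t(y_j)|$ is always at most $C|Q|^{-1}$. It is at most $C|Q|^{-1}2^{k-j}$ unless $t$ lies between $|x-y|$ and $|x-y_j|$, and such $t\in I_k$ form a set of $dt/t$ measure at most $C2^{k-j}$. Thus
$$
\|K_t(y)-K_t(y_j)\|_{L^2(I_k,dt/t)}\le C|Q|^{-1}2^{(k-j)/2}.
$$
By Minkowski's inequality,
$$
\Big\|\int K_th\Big\|_{L^2(I_k,dt/t)}\le C\sum_{j\ge k}2^{(k-j)/2}\fint_Q|d_j|
=C\sum_{j\ge k}2^{(k-j)/2}E_k|d_j|(x).
$$
Squaring and summing over $k$ proves \eqref{e8}.

\medskip\noindent
{\bf Step 3.} A telescoping sum.

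Next we show that for each $\alpha$,
\begin{equation}\label{e9}
\sum_{j\in\Z}\int_{\R^n}\frac{d_j^2}{m_j}\,u_j\,dx\le(2^n+1)\int_{\R^n}\M h\cdot\M u\,dx.
\end{equation}
Let $F_j=h_j^2/m_j+2^nm_j$, so that $0\le F_j\le(2^n+1)\M h$. By \eqref{e7} we have $h_{j+1}^2\le2^nm_jm_{j+1}$, and hence
$$
F_{j+1}-F_j=\frac{h_{j+1}^2-h_j^2}{m_j}+\Big(2^n-\frac{h_{j+1}^2}{m_jm_{j+1}}\Big)(m_{j+1}-m_j)
\ge\frac{d_j^2+2h_jd_j}{m_j}.
$$
Multiplying by $u_j$ and using $u_j\le u_{j+1}$, we obtain
$$
\frac{d_j^2}{m_j}\,u_j+\frac{2h_ju_j}{m_j}\,d_j\le F_{j+1}u_{j+1}-F_ju_j.
$$
Every term is bounded in absolute value by $C\,\M h\cdot\M u$, so it is integrable. The second term has integral zero on each cube of $\D^\alpha_j$. Integrating and summing over $|j|\le N$, we bound the partial sums in \eqref{e9} by $\int F_{N+1}u_{N+1}$. This proves \eqref{e9}.

\medskip\noindent
{\bf Step 4.} Conclusion.

Since $E_km_j\le E_k(\M h)\le\M^2h$, the Cauchy--Schwarz inequality gives
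$$
(E_k|d_j|)^2\le\M^2h\cdot E_k(d_j^2/m_j).
$$
A second application of it, to the sum over $j$ in \eqref{e8}, gives
$$
\frac{(Gh)^2}{\M^2h}\le C\sum_\alpha\sum_{j\in\Z}\sum_{k\le j}2^{(k-j)/2}E_k\Big(\frac{d_j^2}{m_j}\Big).
$$
We integrate this against $u$. The operator $E_k$ is symmetric and $E_ku\le u_j$ for $k\le j$, so \eqref{e9} yields
$$
\int_{\R^n}\frac{(Gh)^2}{\M^2h}\,u\,dx\le C\sum_\alpha\sum_{j\in\Z}\int_{\R^n}\frac{d_j^2}{m_j}\,u_j\,dx
\le C\int_{\R^n}\M h\cdot\M u\,dx.
$$
The proposition follows because $2\,Gh\le\M^2h+(Gh)^2/\M^2h$.\hfill$\Box$

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{S4}

Theorem~\ref{T1} is the case $w=1$ of Theorem~\ref{T2}. Let $\sigma=w^{1-q}$. By definition $[\sigma]_{A_q}=[w]_{A_p}^{q-1}$, and the spaces $L^p_w$ and $L^q_\sigma$ are dual to each other under the pairing $\int fg\,dx$.

\medskip\noindent
{\bf Step 1.} The upper bounds.

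For $h\in L^p_w$ and $0\le u\in L^q_\sigma$, Proposition~\ref{T5} and Theorem~\ref{T3} give
$$
\int_{\R^n}Gh\cdot u\,dx\le C\|\M^2h\|_{L^p_w}\|\M u\|_{L^q_\sigma}\le C\|h\|_{L^p_w}\|u\|_{L^q_\sigma}.
$$
Hence $G$ is bounded on $L^p_w$. Exchanging $(p,w)$ and $(q,\sigma)$, we see that it is also bounded on $L^q_\sigma$. If $f\in W^{1,p}_w$, then Lemma~\ref{T4} shows that
\begin{equation}\label{e10}
\|Sf\|_{L^p_w}\le\|Tf\|_{L^p_w}\le C\|\nabla f\|_{L^p_w}.
\end{equation}

\medskip\noindent
{\bf Step 2.} Existence of the gradient and the lower bounds.

Suppose that $f\in L^p_w$ and that $Sf$ or $Tf$ belongs to $L^p_w$. By \eqref{e2}, $Sf\in L^p_w$ in both cases. For $g\in C_0^\infty(\R^n)$ and $1\le i\le n$, put
$$
J(t)=\int_{\R^n}(\vi_t*f)(\vi_t*\partial_ig)\,dx=\int_{\R^n}f\,(\vi_t*\vi_t*\partial_ig)\,dx.
$$
The second expression shows that $J(t)\to\int f\,\partial_ig$ as $t\to0$. The first one and \eqref{e1} show that $|J(t)|\le Ct^{-1}\int\M f\cdot\M g$. This integral is finite by Theorem~\ref{T3}, so $J(t)\to0$ as $t\to\infty$.

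By \eqref{e6}, differentiating a convolution with $\vi_t$ in $t$ replaces $\vi_t$ by the bounded, even, compactly supported kernel
$$
\dot\vi_t=\frac{n+2}{t}\Big(\frac{\chi_{B(0,t)}}{\omega_nt^n}-\vi_t\Big).
$$
Since $g$ has compact support, we may differentiate the first expression for $J$ under the integral sign. Both terms given by the product rule are equal to $\int f\,(\dot\vi_t*\vi_t*\partial_ig)$. Therefore
$$
J'(t)=2\int_{\R^n}\partial_t(\vi_t*f)\,\partial_i(\vi_t*g)\,dx.
$$
Using the Cauchy--Schwarz inequality in $t$, then \eqref{e1} and \eqref{e2}, and finally the boundedness of $G$ on $L^q_\sigma$, we get
\begin{align*}
\Big|\int_{\R^n}f\,\partial_ig\,dx\Big|
&\le\int_0^\infty|J'(t)|\,dt
\le2\int_{\R^n}\int_0^\infty|\partial_t(\vi_t*f)|\,|t\nabla(\vi_t*g)|\,\frac{dt}{t}\,dx\\
&\le4(n+2)^2\int_{\R^n}Sf\cdot Gg\,dx
\le C\|Sf\|_{L^p_w}\|g\|_{L^q_\sigma}.
\end{align*}
So the distribution $\partial_if$ extends to a bounded functional on $L^q_\sigma$. It is therefore a function in $L^p_w$ of norm at most $C\|Sf\|_{L^p_w}$. Thus $f\in W^{1,p}_w$ and $\|\nabla f\|_{L^p_w}\le C\|Sf\|_{L^p_w}$. Together with \eqref{e10}, this proves Theorem~\ref{T2}.\hfill$\Box$

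\section{Final remark}\label{S5}

A pointwise comparison of $Sf$ and $Tf$ already appears in \cite{HL}. In the arXiv version (Proposition~1.9) it is stated with the constant $n/(n+2)$, whereas the integration by parts given there yields $\sqrt{n/(n+2)}$. The constant $n/(n+1)$ in \eqref{e2} lies between these two numbers, and it is the best possible.

To see this, take $0\ne\theta\in C_0^\infty(\R)$ and $f(x)=|x|\,\theta(\eps\log|x|)$, with $f(0)=0$. Then $\eps^{1/2}Tf(0)=\|\theta\|_2$. By \eqref{e5},
$$
\eps^{1/2}Sf(0)=\Big\|n\int_0^1s^n\theta(\cdot+\eps\log s)\,ds\Big\|_2\longrightarrow\frac{n}{n+1}\|\theta\|_2
\qquad\mbox{as $\eps\to0$.}
$$
Since $f\in C_0^\infty(\R^n)$, the functions $Sf$ and $Tf$ are continuous. Hence no smaller constant works, even almost everywhere.

\end{document}
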